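\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BP}{\mathrm{BP}}
\newcommand{\rBP}{\widetilde{\mathrm{BP}}{}}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\Oi}{\Omega^\infty}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\colim}{colim}

\title{Landweber flatness and the Brown--Peterson cohomology of $QX$}
\author{Claude}
\date{Autonomous unpublished manuscript}

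\begin{document}
\maketitle

\section*{Introduction}

By what algebraic process can the cohomology of $QX=\Omega^\infty\Sigma^\infty X$ be obtained from that of the space $X$? For mod $p$ homology the answer is classical, and is phrased in terms of the homology operations of Kudo--Araki \cite{KA} and Dyer--Lashof \cite{DL}. For $p$-adic $K$-theory, Bousfield \cite{Bo} showed that, in the absence of torsion, one can use cohomology operations instead, and that the answer is the value of an adjoint functor.

Kashiwabara \cite{K1}, \cite{K2} found the counterpart for Brown--Peterson cohomology. His destabilization functor $\D$ takes a module over the stable operations to the unstable algebra, in the sense of \cite{BJW}, that it freely generates. For a spectrum $U$ there is a natural map
\[
\varepsilon:\D\,\BP^*(U)\longrightarrow \BP^*(\Oi U).
\]
His main theorem involves two conditions.

\begin{definition}
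A $\BP^*$-module is \emph{Landweber-flat} if the sequence $p,v_1,v_2,\dots$ is regular on it, that is, if each term acts injectively on the quotient by the preceding ones. The module $\BP^*(X)$ is \emph{well-generated} if $\BP^*(X)\hot_{\BP^*}\F_p\to H^*(X;\F_p)$ is injective.
\end{definition}

\begin{theorem}[{\cite[Theorems 0.12, 0.13]{K2}}]\label{old}
The map $\varepsilon$ is an isomorphism in the following cases.
\begin{enumerate}
\item[(a)] $U=\Sigma^\infty X$, where $X$ is a connected space of finite type and $\BP^*(X)$ is both Landweber-flat and well-generated.
\item[(b)] $U=\Sigma^iW$, where $i\ge0$ and $W$ is a $(-1)$-connected spectrum with only even cells.
\end{enumerate}
\end{theorem}

Later, Kuhn \cite{Ku} compared $\Sigma^\infty_+\Oi U$ with the free commutative ring spectrum on $U$, one chromatic height at a time. Barthel and Stapleton \cite{BS} proved that $\BP$ is a retract of a product of Morava $E$-theories. They deduced that the $\BP$-cohomology of the free commutative ring spectrum on a space $X$ is, as a module, a functor of $\BP^*(X)$, provided that every $K(n)_*(X)$ is even and degreewise finite. Their functor is defined by means of the retraction and is not identified with $\D$.

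In this paper we determine exactly the connected spaces for which $\varepsilon$ is an isomorphism. In \cite{K2} the functor $\D$ is computed from its values on free modules by right exactness. We take this recipe as the definition. We keep track of the topology of our modules, but not of the individual terms of the skeletal filtration. The recipe then makes sense for every connected space.

\begin{definition}\label{defD}
A spectrum is \emph{free} if it is the $p$-completion of a wedge of spectra $\Sigma^d\BP$ with $d>0$. A \emph{presentation} of a connected spectrum $U$ is a sequence $U\xrightarrow{f}F^0\xrightarrow{g}F^1$, with $F^0$ and $F^1$ free, such that
\[
\BP^*(F^1)\to\BP^*(F^0)\to\BP^*(U)\to0
\]
is exact. The algebra $\D\,\BP^*(U)$ is the quotient of $\BP^*(\Oi F^0)$ by the closed ideal generated by the image of $\rBP^*(\Oi F^1)$. The map $\varepsilon$ is induced by $\Oi f$.
\end{definition}

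The choice of presentation does not matter (Lemma \ref{indep}), and presentations exist for all the spectra in the theorems below (Section \ref{sec:split}). Here is our main result.

\begin{theorem}\label{main}
Let $p$ be any prime and $X$ any connected space. The following are equivalent.
\begin{enumerate}
\item[(i)] $\BP^*(X)$ is Landweber-flat.
\item[(ii)] $\varepsilon:\D\,\rBP^*(X)\to\BP^*(QX)$ is an isomorphism.
\item[(iii)] The K\"unneth map $\BP^*(X)^{\hot k}\to\BP^*(X^k)$ is an isomorphism for every $k$.
\end{enumerate}
\end{theorem}

Thus well-generation and finite type can both be removed from Theorem \ref{old}(a), and the hypothesis that remains is necessary. For spaces of finite type, the implication from (i) to (iii) was known; see \cite{RWY} and \cite[\S3]{K2}. The theorem applies to every connected space whose Morava $K$-theories are concentrated in even degrees, since these satisfy (i) by \cite{RWY}, \cite{BS}. It gives new cases of finite type at every prime.

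\begin{example}
Let $X$ be the cofibre of the bottom cell $S^2\to B\Z/p\wedge B\Z/p$. The module $\rBP^*(B\Z/p\wedge B\Z/p)$ is even and Landweber-flat, and it restricts to zero on $S^2$. So it is the even part of $\rBP^*(X)$, and the odd part is $\rBP^*(S^3)$. Hence $X$ satisfies (i). The generator of the odd part maps to zero in $H^3(X;\F_p)$, so $\BP^*(X)$ is not well-generated.
\end{example}

We also remove the parity condition from Theorem \ref{old}(b) when $i\ge1$. Call a spectrum or a space \emph{torsion-free} if its integral homology has no $p$-torsion.

\begin{theorem}\label{spectra}
The map $\varepsilon:\D\,\BP^*(U)\to\BP^*(\Oi U)$ is an isomorphism for every connected torsion-free spectrum $U$.
\end{theorem}

For finite complexes the necessity in Theorem \ref{main} takes a stronger form.

\begin{theorem}\label{finite}
Let $X$ be a connected finite complex. Then $\varepsilon:\D\,\rBP^*(X)\to\BP^*(QX)$ is surjective if and only if $X$ is torsion-free.
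\end{theorem}

We do not know whether surjectivity alone implies flatness for infinite complexes.

The proofs do not use the results of \cite{K2}. To obtain (ii) we resolve $X$ by torsion-free \emph{spaces}, so that the Snaith splitting is natural along the resolution, and we construct retractions of $K(n)$-local commutative algebras. The cell-by-cell argument used there is a structured form of the decomposition of $K(n)_*(\Oi U)$ given in \cite{K1} for even cells. To pass from (ii) to (iii) we restrict power operations to fixed points, following Quillen \cite{Q}, and invert Euler classes as in \cite{HKR}. The step from (iii) to (i) is suggested by Auslander's theorem that tensor powers detect freeness \cite{Au}. It uses alternating tensors, which are employed to produce torsion in \cite{CIPW}.

Our conventions are as follows. The prime $p$ is arbitrary and $\BP$ is $p$-complete. Spaces are pointed CW complexes, not necessarily of finite type, and we often omit $\Sigma^\infty$. A connected spectrum is a $0$-connected one, and $Z'/Z$ denotes a mapping cone. For $n\ge1$, $E=E_n$ is Morava $E$-theory, which is a commutative ring spectrum \cite{GH}. We write $R=E^0=W(\F_{p^n})[[u_1,\dots,u_{n-1}]]$, and $\m$ for its maximal ideal. The map $\BP\to E$ sends $v_i$ to a unit multiple of $u_i$ for $0<i<n$, and $v_n$ to a unit. We give $K=E/(p,u_1,\dots,u_{n-1})$ a unital, homotopy associative, $E$-linear product \cite{St}. Commutativity of $K$ is never needed.

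Section \ref{sec:prel} contains the results that we quote and some facts on torsion-free spectra. Section \ref{sec:compare} compares $\BP$ with $E$. In Section \ref{sec:split} we prove Theorem \ref{spectra} and show that (i) implies (ii). Section \ref{sec:power} shows that (ii) implies (iii). Section \ref{sec:flat} completes the proofs of Theorems \ref{main} and \ref{finite}.

\section{Preliminaries}\label{sec:prel}

Let $h$ be $\BP$, $E$ or $K$. The groups $h^d$ of a finite spectrum are profinite, and inverse limits are exact on profinite groups. Hence $h^d(U)=\lim h^d(U_\alpha)$ for every spectrum $U$, the limit being over the finite subspectra (cf.\ \cite{Ad}). We give $h^d(U)$ the resulting profinite topology. Induced maps are continuous and have closed image, and mod $p$ equivalences induce isomorphisms. The completed tensor product $\hot$ over $h^*$ is right exact and commutes with products. For the $\BP$-cohomology of spaces of finite type it is the usual one, defined by the skeletal filtration.

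Write $E\{U\}=L_{K(n)}(E\wedge U)$. An $E$-module is \emph{pro-free} if it is the $K(n)$-localization of a wedge of suspensions of $E$. Its homotopy groups are then torsion-free. Let $\PP(V)$ be the free $K(n)$-local commutative $E$-algebra on an $E$-module $V$. By a \emph{coherent comodule} we mean a $\BP_*\BP$-comodule that is finitely presented over $\BP_*$. We grade it cohomologically, so that it is bounded above.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{\cite[Theorem 5.1]{Q}} If $Z$ is a connected finite complex, the $\BP^*$-module $\rBP^*(Z)$ is generated by elements of positive degree.
\item[(b)] \textup{\cite{W}} For $d>0$, the $d$th space of the $p$-local Brown--Peterson spectrum has reduced homology that is free of finite type over $\Z_{(p)}$.
\item[(c)] \textup{\cite[Corollary 3.4]{BS}} The spectrum $\BP$ is a retract of $\prod_{n\ge1}E_n$.
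\item[(d)] \textup{\cite[Proposition 3.17]{Re}} The $K(n)$-local extended powers of a finite free $E$-module are finite free. Consequently $\PP$ preserves pro-free modules.
\item[(e)] \textup{\cite{Sn}, \cite[Theorem 2.2]{Ku}} For connected spaces $Z$, the ring spectrum $\Sigma^\infty_+QZ$ is naturally the free commutative ring spectrum on $\Sigma^\infty Z$. There are natural stable maps $QZ\to (Z^{\wedge r})_{h\Sigma_r}$ whose composites with the structure maps $E\Sigma_r\times_{\Sigma_r}Z^r\to QZ$ are the collapse maps.
\item[(f)] \textup{\cite{La}} A coherent comodule has a finite filtration whose quotients are suspensions of comodules $\BP^*/I_m$, where $I_m=(p,v_1,\dots,v_{m-1})$ and $m\ge0$. Tensoring with a Landweber-flat module is exact on coherent comodules.
\end{enumerate}
\end{theorem}

A spectrum is torsion-free exactly when every mod $p$ homology class is the reduction of an integral class. So the target of a map that is surjective in mod $p$ homology is torsion-free whenever the source is.

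\begin{lemma}\label{cells}
Let $W\to W'$ be a map of connected $p$-local torsion-free spectra that is injective in mod $p$ homology. It factors as $W=W_0\to W_1\to\cdots\to W'$, where $W_k$ is obtained from $W_{k-1}$ by attaching $p$-local $k$-cells along elements of finite order, and $\colim W_k\to W'$ is a mod $p$ equivalence.
\end{lemma}

\begin{proof}
Suppose that $W_{k-1}\to W'$ is injective in mod $p$ homology and bijective below degree $k$. Its cofibre $T$ is torsion-free, and $H_j(T)/p=0$ for $j<k$. So $H_j(T)$ is rational for $j<k$. Map $T$ to the product of the corresponding rational Eilenberg--Mac Lane spectra. The Hurewicz theorem for the fibre gives $\pi_k(T)\cong H_k(T)$.

Choose classes in $H_k(W')$ that map to a basis of $H_k(T;\F_p)$. They define a map $\bigvee S^k_{(p)}\to T$. Let $W_k$ be its pullback along $W'\to T$. Since the chosen classes come from $W'$, the attaching maps vanish in homology, and so have finite order. The cofibre of $W_k\to W'$ is $T/\bigvee S^k_{(p)}$, and the induction continues.
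\end{proof}

Apply the lemma to $0\to W_{(p)}$, with $W$ connected and torsion-free. By induction the attaching maps have zero Hurewicz image in $\BP$-homology and in $E$-homology. Thus $E\{W\}$ is pro-free, and there is a mod $p$ equivalence $\bigvee_i\Sigma^{d_i}\BP\to\BP\wedge W$, where the $d_i$ are the degrees of a basis of $H_*(W;\F_p)$. Evaluation on these generators gives, for $h=\BP$ or $E$ and any spectrum $U$,
\begin{equation}\label{kun}
h^*(W\wedge U)\cong\prod_i h^{*-d_i}(U)\cong h^*(W)\hot h^*(U).
\end{equation}
Moreover $(\BP\wedge W)^\wedge_p$ is free, and the unit map $W\to(\BP\wedge W)^\wedge_p$ is injective in mod $p$ homology and surjective in $\BP$-cohomology.

\begin{lemma}\label{free}
Any product of spectra $\Sigma^d\BP$ with $d>0$ is free, and any free spectrum is a retract of such a product. If $F$ is free, then $F$ and $\Oi F$ are torsion-free.
\end{lemma}

\begin{proof}
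Let $P=\prod_i\Sigma^{d_i}\BP$. As $\BP_*$ has finite type, $\pi_*(P)/p=\BP_*/p\otimes V$, where $V_d=\prod_{d_i=d}\F_p$. Lifting a basis of $V$ gives a mod $p$ equivalence from a wedge of positive suspensions of $\BP$ to $P$. We may take a basis that contains the unit vectors, so the completion of $\bigvee_i\Sigma^{d_i}\BP$ is a summand of $P$. The last assertion follows from Theorem \ref{known}(b), because $\Oi$ preserves mod $p$ homology equivalences between connected spectra.
\end{proof}

Given a presentation $U\xrightarrow{f}F^0\xrightarrow{g}F^1$, put $d_0=\Oi(1,0)$ and $d_1=\Oi(1,g)$. By \eqref{kun}, the algebra $\D\,\BP^*(U)$ is the cokernel of
\begin{equation}\label{coeq}
d_1^*-d_0^*:\BP^*(\Oi F^0\times\Oi F^1)\longrightarrow\BP^*(\Oi F^0).
\end{equation}

\begin{lemma}\label{indep}
The algebra $\D\,\BP^*(U)$ and the map $\varepsilon$ do not depend on the presentation.
\end{lemma}

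\begin{proof}
Let $F$ be free. By Lemma \ref{free}, every map $U\to F$ extends over $f$, and every map $F^0\to F$ that is null on $U$ factors through $g$. So two presentations map to one another under $U$, and these maps induce maps between the cokernels of \eqref{coeq}. A self-map of $F^0$ under $U$ has the form $1+tg$. The maps $\Oi(1+tg)$ and $1$ are the composites of $d_1$ and $d_0$ with $\Oi(1,t):\Oi F^0\times\Oi F^1\to\Oi F^0$. They therefore induce the same map on the cokernel.
\end{proof}

\section{Passing between $\BP$-cohomology and Morava $E$-theory}\label{sec:compare}

For spaces of finite type, results like those of this section are found in \cite{RWY}, \cite[\S3]{K2} and \cite{BS}. We give proofs that apply to all spaces.

\begin{lemma}\label{dense}
Let $Z$ be a connected space and $h=\BP$ or $E$. The image of $\rBP^{>0}(Z)$ spans a dense $h^*$-submodule of $\tilde h^*(Z)$.
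\end{lemma}

\begin{proof}
Fix a connected finite subcomplex $Z_\alpha$ and $j\ge1$. The group $\rBP^{>0}(Z_\alpha)/p^j$ is finite. By compactness there is a connected finite $Z_\beta\supset Z_\alpha$ such that $\rBP^{>0}(Z_\beta)$ and $\rBP^{>0}(Z)$ have the same image in it. By Theorem \ref{known}(a) and Landweber exactness, $\rBP^{>0}(Z_\beta)$ generates $\tilde h^*(Z_\beta)$. Hence $\rBP^{>0}(Z)$ generates the image of $\tilde h^*(Z)$ in $\tilde h^*(Z_\alpha)/p^j$.
\end{proof}

In particular, for a map from a connected finite complex $T$ to a connected space $Z$, the image of $\BP^*(Z)\to\BP^*(T)$ is finitely generated. Since $\BP^*$ is a coherent ring, the image and the cokernel are coherent comodules.

\begin{lemma}\label{compare}
Let $Z$ be a connected space.
\begin{enumerate}
\item[(a)] A stable map $Z\to U$ is surjective in $\BP$-cohomology if and only if it is surjective in $E_n$-cohomology for all $n$.
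\item[(b)] Let $Z\to Z'$ be a map of connected spaces and $Z'\to U$ a stable map that is null on $Z$. If $h^*(U)\to\tilde h^*(Z')\to\tilde h^*(Z)\to0$ is exact for $h=\BP$, then it is exact for $h=E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{dense} and Theorem \ref{known}(c). In (b), exactness means that both $Z\to Z'$ and $Z'/Z\to U$ are surjective in cohomology, so (a) applies.
\end{proof}

Let $X$ be a connected space. Put $Y=\Oi\prod_x\Sigma^{|x|}\BP$, where $x$ runs over the homogeneous elements of $\rBP^{>0}(X)$. This is a connected torsion-free space, and the tautological map $X\to Y$ is surjective in $\BP$-cohomology by Lemma \ref{dense}. Repeat the construction with $X'=Y/X$ to obtain $X'\to Y'$. \emph{We keep the notation $Y$, $X'$, $Y'$ for the rest of the paper.} For $h=\BP$ or $E$ there is an exact sequence
\begin{equation}\label{res}
\tilde h^*(Y')\to\tilde h^*(Y)\to\tilde h^*(X)\to0.
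\end{equation}

\begin{proposition}\label{flat}
The module $\BP^*(X)$ is Landweber-flat if and only if $E^*(X)\to K^*(X)$ is surjective for every $n$. In that case $E\{X\}\to E\{Y\}$ has an $E$-linear left inverse, and $\BP^*(X')$ is Landweber-flat.
\end{proposition}

\begin{proof}
We first show that $\BP^*(X)$ is Landweber-flat if and only if every $E_n^*(X)$ is. By \cite{HS} there are finite spectra $S=V_0\to V_1\to\cdots$, where $V_{m+1}$ is the cofibre of a self-map of $V_m$ that induces $v_m^{i_m}$ on
\[
\BP_*(V_m)=\BP_*/(v_0^{i_0},\dots,v_{m-1}^{i_{m-1}}),\qquad v_0=p.
\]
Let $h=\BP$ or $E$, and suppose that $(h\wedge V_m)^*(X)$ is the quotient of $h^*(X)$ by $v_0^{i_0},\dots,v_{m-1}^{i_{m-1}}$. The self-map acts on this quotient as $v_m^{i_m}$. So $h^*(X)\to(h\wedge V_{m+1})^*(X)$ is surjective exactly when $v_m^{i_m}$ acts injectively, and then the supposition holds for $m+1$. Regularity of a sequence is unaffected by raising its terms to powers. Therefore $h^*(X)$ is Landweber-flat if and only if all the maps $X\wedge DV_m\to X$ are surjective in $h$-cohomology. Each $X\wedge DV_m$ is a desuspension of a connected space, so Lemma \ref{compare}(a) proves the claim.

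If $E^*(X)$ is Landweber-flat, then $p,u_1,\dots,u_{n-1}$ is regular on it. The cofibre sequences defining $K$ then show that $E^*(X)\to K^*(X)$ is surjective.

Conversely, assume this surjectivity. By \eqref{res}, $K^*(Y)\to K^*(X)$ is surjective, and hence so is $\tilde K_*(Y)\to\tilde K_*(X')$. Since $E\{Y\}$ is pro-free, a basis of $\tilde K_*(X')$ lifts to $\pi_*E\{Y\}$. We obtain a map $E\{X\}\vee V\to E\{Y\}$ with $V$ pro-free. It is an equivalence after applying $K\otimes_E-$, so it is an equivalence. This gives the left inverse. It also shows that $\tilde E^*(X)$ and $\tilde E^*(X')$ are summands of $\tilde E^*(Y)$. The latter is a product of suspensions of $E^*$, so both summands are Landweber-flat.
\end{proof}

\section{Split maps and $\BP^*(QX)$}\label{sec:split}

For a connective spectrum $U$, consider the $K(n)$-local commutative $E$-algebra
\[
E[U]=L_{K(n)}\bigl(E\wedge(\Oi U)_+\bigr).
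\]
The functor $E[-]$ preserves homotopy colimits, because $\Sigma^\infty_+\Oi$ is left adjoint to $gl_1$ \cite{ABG}. It inverts mod $p$ equivalences between connected spectra. By Theorem \ref{known}(e), $E[\Sigma^\infty Z]\simeq\PP(E\{Z\})$ naturally in the connected space $Z$. In this section tensor products of algebras are $K(n)$-local.

\begin{definition}
A map $U\to U'$ of connected spectra is \emph{split} if, for every $n$, the map $E[U]\to E[U']$ has a left homotopy inverse as a map of commutative $E$-algebras.
\end{definition}

Split maps are closed under composition. As $E[-]$ preserves pushouts, they are also closed under cobase change.

\begin{proposition}\label{split}
\leavevmode
\begin{enumerate}
\item[(a)] If $\BP^*(X)$ is Landweber-flat, then $X\to Y$ and $X'\to Y'$ are split.
\item[(b)] A map $W\to W'$ of connected torsion-free spectra that is injective in mod $p$ homology is split.
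\end{enumerate}
\end{proposition}

\begin{proof}
For (a), apply $\PP$ to the left inverses that Proposition \ref{flat} provides for $X$ and $X'$.

For (b), localize at $p$ and take the factorization of Lemma \ref{cells}. Assume for the moment that $E[W]$ is pro-free as a module. We show inductively that $E[W_k]$ is pro-free, and that
\[
E[W_k]\simeq E[W_{k-1}]\otimes_E\PP(V_k)
\]
as an algebra under $E[W_{k-1}]$, with $V_k$ pro-free. By Theorem \ref{known}(d), only the displayed equivalence needs proof.

For $k=1$ it holds because $W_1$ is the wedge of $W$ with circles. For $k\ge2$ we have
\[
E[W_k]\simeq E[W_{k-1}]\otimes_{\PP(V)}E,\qquad V=E\{\textstyle\bigvee S^{k-1}\}.
\]
The algebra map $\PP(V)\to E[W_{k-1}]$ is determined by the Hurewicz images of the attaching maps. These are elements of finite order in a torsion-free group, so they vanish. Thus the map factors through the augmentation, and the pushout is $E[W_{k-1}]\otimes_E\PP(\Sigma V)$.

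In the colimit, $E[W']\simeq E[W]\otimes_E\PP(\bigvee_kV_k)$. So $E[W']$ is pro-free and retracts onto $E[W]$. Applying this to the map $0\to W$ justifies our temporary assumption.
\end{proof}

\begin{proposition}\label{crit}
Let $U\to F^0\xrightarrow{q}C\to F^1$ be a presentation, where $C$ is the cofibre of $U\to F^0$. If $U\to F^0$ and $C\to F^1$ are split, then $\varepsilon$ is an isomorphism.
\end{proposition}

\begin{proof}
By \eqref{coeq} and Theorem \ref{known}(c), it suffices to prove that
\[
E^*(\Oi F^0\times\Oi F^1)\xrightarrow{d_1^*-d_0^*}E^*(\Oi F^0)\to E^*(\Oi U)\to0
\]
is exact for each $n$. Since $C\to F^1$ is split, the first group surjects onto $E^*(\Oi F^0\times\Oi C)$. So we may replace $F^1$ by $C$.

Let $i:E[U]\to E[F^0]$ have left inverse $t$. Surjectivity on the right is clear. The pushout $F^0\cup_UF^0$ is equivalent to $F^0\times C$, with the two inclusions corresponding to $(1,0)$ and $(1,q)$. Hence
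\[
E[F^0\times C]\simeq E[F^0]\otimes_{E[U]}E[F^0],
\]
and $d_0,d_1$ induce the inclusions of the two factors. As $iti\simeq i$, there is a map $s$ from this pushout to $E[F^0]$ with $sd_0\simeq it$ and $sd_1\simeq1$. Regard a class in $E^*(\Oi F^0)$ as a module map $x$ from $E[F^0]$ to a suspension of $E$. If $xi=0$, then $(d_1^*-d_0^*)(xs)=x-xit=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectra}]
Take $F^0=(\BP\wedge U)^\wedge_p$. The cofibre $C$ of the unit map is connected and torsion-free, so we may take $F^1=(\BP\wedge C)^\wedge_p$. This is a presentation, and Propositions \ref{split}(b) and \ref{crit} apply.
\end{proof}

We next construct a presentation of an arbitrary connected space $X$. Put $F^0=(\BP\wedge Y)^\wedge_p$ and form two pushout squares of spectra:
\begin{equation}\label{std}
\begin{array}{ccccc}
Y&\longrightarrow&X'&\longrightarrow&Y'\\
\downarrow&&\downarrow&&\downarrow\\
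F^0&\longrightarrow&C&\longrightarrow&C'.
\end{array}
\end{equation}
Then $C$ is the cofibre of $X\to F^0$. Since $Y\to F^0$ is injective in mod $p$ homology, $F^0\vee Y'\to C'$ is surjective in mod $p$ homology. So $C'$ is torsion-free. Put $F^1=(\BP\wedge C')^\wedge_p$. Each of the maps
\begin{equation}\label{four}
X\to Y\to F^0,\qquad C\to C'\to F^1
\end{equation}
is surjective in $\BP$-cohomology; for $C\to C'$ this holds because it is a cobase change of $X'\to Y'$. Thus $X\to F^0\to F^1$ is a presentation.

\begin{proof}[Proof of Theorem \ref{main}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
By Proposition \ref{split} and cobase change, the four maps in \eqref{four} are split. Now apply Proposition \ref{crit}.
\end{proof}

\section{Extended powers and the K\"unneth map}\label{sec:power}

In this section we extract information on $X^k$ from $QX$. Fix $k\ge1$ and put $r=pk$. Embed $A=(\Z/p)^k$ in $\Sigma_r$ by letting its $i$th factor rotate the $i$th block of $p$ letters. For a space $Z$, the fixed points of $A$ on $Z^r$ form a copy of $Z^k$. So we have a natural map
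\[
\Delta:BA\times Z^k\to E\Sigma_r\times_{\Sigma_r}Z^r\to QZ,
\]
which sends $BA\times *$ to the base point. The ring
\[
\Lambda=\BP^*(BA)=\BP^*[[x_1,\dots,x_k]]/([p](x_1),\dots,[p](x_k))
\]
is Landweber-flat (see \cite{RWY}), and $\BP^*(BA\times T)=\Lambda\otimes\BP^*(T)$ for finite complexes $T$. Let $x_\chi\in\Lambda$ be the Euler class of a character $\chi$ of $A$, and put $e=\prod_{\chi\ne1}x_\chi$.

\begin{lemma}\label{euler}
For a coherent comodule $N$, the map $N\to\Lambda[e^{-1}]\otimes_{\BP^*}N$ is injective.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(f) we may assume that $N=\BP^*/I_m$. Given $a\ne0$ in $N$, choose $n\ge m+k$ such that $a$ is nonzero in $E_n^*/I_m$. Let $\kappa$ be an algebraic closure of the fraction field of $R/I_m$. The Weierstrass polynomial of $[p](x)$ has $p^{n-m}$ distinct roots in $\kappa$, and they form an $\F_p$-vector space under formal addition. Sending $x_1,\dots,x_k$ to independent roots gives a ring map $\Lambda\to E^*\otimes_R\kappa$. This map kills $I_m$, inverts $e$, and does not kill $a$.
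\end{proof}

\begin{lemma}\label{transfer}
There are an integer $t$ and finitely many elements $a_j,b_j\in\Lambda$ such that, for every pointed $\Sigma_r$-space $T$ and every $\eta\in\rBP^*(T_{hA})$,
\[
e^t\eta=\sum_jb_j\,\res^{\Sigma_r}_A\tr_A^{\Sigma_r}(a_j\eta).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Weyl group of $A$ in $\Sigma_r$. The class $e$ restricts to zero on each proper subgroup of $A$, so it annihilates all transfers from such subgroups. The double coset formula therefore gives
\[
e\cdot\res\tr(a\eta)=e\sum_{\gamma\in\Gamma}\gamma(a)\,\gamma(\eta).
\]
The group $A$ is its own centralizer, so $\Gamma$ acts faithfully on it. For each $\sigma\ne1$ in $\Gamma$, let $y_\sigma$ be the Euler class of a character moved by $\sigma$. Expand
\[
\prod_{\sigma\ne1}\bigl(1\otimes y_\sigma-\sigma(y_\sigma)\otimes1\bigr)=\sum_jb_j'\otimes a_j.
\]
Then $\sum_jb'_j\gamma(a_j)$ is zero for $\gamma\neq1$. For $\gamma=1$ it is $\delta=\prod_{\sigma\ne1}(y_\sigma-\sigma(y_\sigma))$. Thus $\sum_jeb'_j\res\tr(a_j\eta)=e\delta\eta$. Finally, $x_\chi-x_{\chi'}$ is a unit multiple of $x_{\chi/\chi'}$, so $\delta$ divides a power of $e$.
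\end{proof}

We regard $\rBP^*(Z^{\wedge k})$ as a summand of $\BP^*(Z^k)$.

\begin{lemma}\label{lift}
Fix $d>0$. There are elements $c_i\in\Lambda$ and based unstable operations $\theta_i:\rBP^d\to\rBP^{d_i}$, with $d_i>d$ and $d_i\to\infty$, that have the following property. For a connected space $Z$ and $z\in\rBP^d(Z^{\wedge k})$, there are classes $\xi_j(z)\in\rBP^*(QZ)$, natural in $Z$ and zero when $z=0$, such that
\[
\sum_jb_j\,\Delta^*\xi_j(z)=e^{t+d}z+\sum_ic_i\,\theta_i(z)\qquad\text{in }\BP^*(BA\times Z^k).
\]
\end{lemma}

\begin{proof}
Let $B=\Oi\Sigma^d\BP$, with fundamental class $\iota$. Lift the class $\Sigma^d\iota$, of degree $2d$, to $p$-complete complex cobordism by Quillen's splitting. Apply the external power operation for the regular action of $A$ (\cite{Q}, \cite[Chapter VIII]{BMMS}), project to $\BP$, and restrict along the diagonal $S^d\to(S^d)^{\wedge A}$. After desuspending we obtain a class $P\in\rBP^*((B^{\wedge A})_{hA})$.

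The space $B$ is $(d-1)$-connected and torsion-free. Its mod $p$ homology has finite type, and has rank one in degree $d$. By \eqref{kun}, the restriction of $P$ to the diagonal $BA_+\wedge B$ has the form $c\iota+\sum_ic_i'\theta_i$, with $c,c_i'\in\Lambda$ and with $\theta_i$ as in the statement. The power operation takes the generator of a sphere to a Thom class. Restricting to the bottom cell therefore shows that $c=e^d$.

Index the factors of $Z^{\wedge r}$ by pairs $(i,s)$, with $1\le i\le k$ and $s\in\Z/p$. The formula
\[
(w_{i,s})\longmapsto\bigl((w_{1,s_1},\dots,w_{k,s_k})\bigr)_{(s_1,\dots,s_k)\in A}
\]
defines an $A$-map $Z^{\wedge r}\to(Z^{\wedge k})^{\wedge A}$, which restricts to the diagonal on $Z^{\wedge k}$. Compose it with $z^{\wedge A}$, viewing $z$ as a map $Z^{\wedge k}\to B$. Let $\eta(z)\in\rBP^*((Z^{\wedge r})_{hA})$ be the pullback of $P$. Let $\xi_j(z)$ be the pullback of $\tr(a_j\eta(z))$ along the stable map $QZ\to(Z^{\wedge r})_{h\Sigma_r}$ of Theorem \ref{known}(e). Restricting the identity of Lemma \ref{transfer} to the fixed points gives the formula, with $c_i=e^tc_i'$.
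\end{proof}

\begin{lemma}\label{descend}
Let $Z$ be a connected space, $N$ a coherent comodule, and
\[
\rho:\BP^*(BA\times Z^k)\to\Lambda\otimes N
\]
a continuous $\Lambda$-linear map that carries $\BP^*(Z^k)$ into $1\otimes N$. Let $G\subset\rBP^*(Z^{\wedge k})$ be the image of the homomorphism induced by a map from $Z^{\wedge k}$ to a connected space. Suppose that $\rho\Delta^*\xi_j(z)=0$ for all $j$ and all $z\in G$ of positive degree. Then $\rho(G)=0$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{dense}, some $z\in G$ of positive degree $d$ has $\rho(z)\ne0$. Since $N$ is bounded above, we can take $d$ maximal. The classes $\theta_i(z)$ lie in $G$ and have degree greater than $d$, so $\rho$ kills them. Lemma \ref{lift} now gives $e^{t+d}\rho(z)=0$, contrary to Lemma \ref{euler}.
\end{proof}

The next proposition contains the implication (ii)$\Rightarrow$(iii) of Theorem \ref{main}.

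\begin{proposition}\label{kunneth}
Let $X$ be a connected space. If $\varepsilon:\D\,\rBP^*(X)\to\BP^*(QX)$ is surjective, then so are all the maps $\BP^*(X)^{\hot k}\to\BP^*(X^k)$. If $\varepsilon$ is injective, then so are all these maps.
\end{proposition}

\begin{proof}
Use the presentation built from \eqref{std}. By the stable splitting of products, it is enough to treat the reduced K\"unneth maps $\rBP^*(X)^{\hot k}\to\rBP^*(X^{\wedge k})$ for all $k$. By \eqref{kun} and \eqref{res}, the module $\rBP^*(Y^{\wedge k})$ surjects onto $\rBP^*(X)^{\hot k}$.

Suppose that $\varepsilon$ is surjective. Then so is $\BP^*(QY)\to\BP^*(QX)$, because $QX\to\Oi F^0$ factors through $QY$. Let $T\subset X^k$ be a connected finite subcomplex, and let $N$ be the cokernel of $\BP^*(Y^k)\to\BP^*(T)$. Restriction to $BA\times T$ defines $\rho:\BP^*(BA\times X^k)\to\Lambda\otimes N$. By \eqref{kun}, this map kills the image of $\BP^*(BA\times Y^k)$. By naturality of $\Delta$, it kills $\Delta^*\BP^*(QX)$. Lemma \ref{descend} shows that $\rBP^*(X^{\wedge k})$ maps to zero in $N$. As $T$ is arbitrary, $\rBP^*(X^{\wedge k})$ lies in the closure of the image of $\BP^*(Y^k)$. This image is closed, so the reduced K\"unneth map is surjective.

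Suppose now that $\varepsilon$ is injective. Let $I$ be the kernel of $\BP^*(QY)\to\BP^*(QX)$. By the proof of Theorem \ref{spectra}, the map $\BP^*(\Oi F^0)\to\BP^*(QY)$ is surjective. By hypothesis, a lift of an element of $I$ lies in the closed ideal generated by the image of $\rBP^*(\Oi F^1)$. Hence, by \eqref{std}, $I$ lies in the closed ideal generated by the image of $\rBP^*(QY')$.

Let $X_\alpha\subset X$ be a connected finite subcomplex, let $N_\alpha$ be the image of $\BP^*(X)\to\BP^*(X_\alpha)$, and put $N=N_\alpha^{\otimes k}$. By \eqref{kun} there is a continuous ring map
\[
\rho:\BP^*(BA\times Y^k)=\Lambda\hot\BP^*(Y)^{\hot k}\to\Lambda\otimes N.
\]
For $\zeta\in\rBP^*(QY')$, the class $\Delta^*\zeta\in\Lambda\hot\BP^*(Y')^{\hot k}$ vanishes on $BA\times*$. It therefore lies in the closed ideal generated by the $k$ copies of $\rBP^*(Y')$, each of which maps to zero in $N$. It follows that $\rho\Delta^*(I)=0$.

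Let $G$ be the kernel of $\rBP^*(Y^{\wedge k})\to\rBP^*(X^{\wedge k})$. It is the image of $\rBP^*(Y^{\wedge k}/X^{\wedge k})$. For $z\in G$ of positive degree, naturality gives $\xi_j(z)\in I$. So Lemma \ref{descend} shows that $G$ maps to zero in $N$. Therefore $G$ maps to zero in $\lim_\alpha N_\alpha^{\otimes k}=\BP^*(X)^{\hot k}$, and the reduced K\"unneth map is injective.
\end{proof}

\section{How the K\"unneth isomorphism forces flatness}\label{sec:flat}

The K\"unneth spectral sequence may have differentials, so condition (iii) does not immediately imply the vanishing of any Tor group. We argue instead with the alternating tensors
\[
\tau(x_1,\dots,x_s)=\sum_{\sigma\in\Sigma_s}\sgn(\sigma)\,x_{\sigma(1)}\times\cdots\times x_{\sigma(s)},
\]
formed from classes of the same parity. The function $\tau$ is multilinear, and it vanishes when two arguments are equal.

Assume that $X$ satisfies (iii), and fix $n$. Put $M_c=\tilde E^*(X^{\wedge c})$ and $M=M_1$. Let $P_c=F(X^{\wedge c},E)$, an $E$-module with homotopy $M_c$. Using periodicity, we regard $M_c$ as a $\Z/2$-graded $R$-module and omit suspensions from the notation. All elements are homogeneous.

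\begin{lemma}\label{Ekun}
The cross product $M^{\hot c}\to M_c$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $h=\BP$ or $E$. By \eqref{kun}, \eqref{res} and right exactness, the map $\tilde h^*(X)^{\hot c}\to\tilde h^*(X^{\wedge c})$ is an isomorphism if and only if
\[
\bigoplus_{i=1}^c\tilde h^*\bigl(Y^{\wedge(i-1)}\wedge Y'\wedge Y^{\wedge(c-i)}\bigr)\to\tilde h^*(Y^{\wedge c})\to\tilde h^*(X^{\wedge c})\to0
\]
is exact. Apply Lemma \ref{compare}(b).
\end{proof}

It follows that a cross product of elements that are nonzero modulo $\m$ is nonzero modulo $\m$. Likewise, $\tau(x_1,\dots,x_s)$ is nonzero modulo $\m$ if the $x_i$ are linearly independent modulo $\m$.

The profinite vector space $M/\m M$ is a product of copies of $R/\m$, and products of copies of $R$ are projective among profinite $R$-modules. By the topological Nakayama lemma, there is therefore a continuous surjection $\prod R\to M$ that is an isomorphism modulo $\m$. Let $J\subset\m$ be the ideal generated by all coordinates of all elements of its kernel. Then $M/JM=\prod R/J$. By Lemma \ref{Ekun}, for each $c$ we have a surjection
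\begin{equation}\label{cover}
\textstyle\prod R\longrightarrow M_c\qquad\text{that is an isomorphism modulo }J.
\end{equation}

We shall use the following observation twice. Let $a=(a_i)$ be a nonzero element of $\prod R$. As $R$ is Noetherian, finitely many coordinates, say $a_1,\dots,a_s$, generate the same ideal as all of them. Write $a_i=\sum_{j\le s}a_jx_{ij}$, with $x_{ij}=\delta_{ij}$ for $i\le s$. Putting $x_j=(x_{ij})_i$, we get
\begin{equation}\label{noeth}
a=a_1x_1+\dots+a_sx_s,\qquad\text{with }x_1,\dots,x_s\text{ independent modulo }\m.
\end{equation}

\begin{lemma}\label{w}
For some $c\ge0$ there is an element $w\in M_c\setminus\m M_c$ with $Jw=0$.
\end{lemma}

\begin{proof}
Let $a\ne0$ be in the kernel of $\prod R\to M$, and write it as in \eqref{noeth}. Denote the images of the $x_j$ in $M$ by the same letters. Then $w_a=\tau(x_1,\dots,x_s)$ is nonzero modulo $\m$. For each $j$,
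\[
a_jw_a=\tau\Bigl(x_1,\dots,x_{j-1},\sum_la_lx_l,x_{j+1},\dots,x_s\Bigr)=0.
\]
So every coordinate of $a$ annihilates $w_a$. The coordinates of finitely many such $a$ generate $J$, and we let $w$ be the cross product of the corresponding $w_a$. If $J=0$, take $w=1\in M_0$.
\end{proof}

\begin{proposition}\label{detect}
The map $M_c/\m M_c\to\tilde K^*(X^{\wedge c})$ is injective for every $c\ge1$.
\end{proposition}

\begin{proof}
Suppose that $x\in M_c\setminus\m M_c$ maps to zero. Put $z=x\times w\in M_l$, and let $T$ be the telescope of the sequence of $E$-modules
\[
E=P_0\xrightarrow{\times z}P_l\xrightarrow{\times z}P_{2l}\xrightarrow{\times z}\cdots.
\]
Write $N=\pi_*T$. We record three facts.
\begin{enumerate}
\item[(1)] $K\otimes_ET=0$, because $z$ vanishes in $K$-cohomology.
\item[(2)] $N/\m N\ne0$, because all cross powers of $z$ are nonzero modulo $\m$.
\item[(3)] $N$ is a flat $R/J$-module. Indeed $Jz=0$, so $N=\colim_jM_{jl}/JM_{jl}$. By \eqref{cover}, each term is a product of copies of the Noetherian ring $R/J$, and so is flat over it.
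\end{enumerate}

Put $\m_a=(p^a,u_1^a,\dots,u_{n-1}^a)$, and let $\{E/\m_a\}$ be the corresponding tower of Koszul complexes. Each is built from finitely many copies of $K$, so $E/\m_a\otimes_ET=0$ by (1). The K\"unneth spectral sequences \cite[IV.4.1]{EKMM} thus form a tower of spectral sequences converging to zero. They are concentrated in $0\le s\le n$, and by (3)
\[
E^2_s=\Tor_s^R(R/\m_a,N)\cong\Tor^R_s(R/\m_a,R/J)\otimes_{R/J}N.
\]
For $s>0$ this tower is pro-zero, by the Artin--Rees lemma. Pro-zero towers are closed under subquotients and extensions, so the tower $E^2_0=\{N/\m_aN\}$ is pro-zero too. Its maps are surjective, whence $N/\m N=0$. This contradicts (2).
\end{proof}

\begin{proposition}\label{onto}
The map $\tilde E^*(X)\to\tilde K^*(X)$ is surjective.
\end{proposition}

\begin{proof}
Evaluation on a class $y\in\tilde K_*(X^{\wedge c})$ is a map of $E$-modules $\hat y:P_c\to K$. Call $y$ a \emph{ghost} if $\hat y$ is zero on homotopy groups, that is, if $\langle M_c,y\rangle=0$. We prove the following claim, for all $c\ge1$ at once, by induction on the number of cells of $B$.

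\smallskip
\emph{If $y$ is a ghost and $f:B\to P_c$ is a map from a finite cell $E$-module, then $\hat yf=0$.}
\smallskip

Let $E\to B$ be the first cell, and let $b\in M_c$ be its image. If $b=0$, then $f$ factors through $B/E$ and induction applies. Otherwise, \eqref{cover} and \eqref{noeth} show that $b$ is a linear combination of classes $x_1,\dots,x_s\in M_c$ that are independent modulo $\m$. By Proposition \ref{detect} there are $\lambda_1,\dots,\lambda_s\in\tilde K_*(X^{\wedge c})$ with $\langle x_i,\lambda_j\rangle=\delta_{ij}$. Put
\[
y'=y\times\lambda_1\times\dots\times\lambda_s\in\tilde K_*(X^{\wedge c(s+1)}).
\]
This class annihilates all cross products of $s+1$ elements of $M_c$. These span a dense submodule of $M_{c(s+1)}$ by Lemma \ref{Ekun}, so $y'$ is a ghost.

For $0\le i\le s$ and $\sigma\in\Sigma_s$, the formula
\[
x\longmapsto x_{\sigma(1)}\times\dots\times x_{\sigma(i)}\times x\times x_{\sigma(i+1)}\times\dots\times x_{\sigma(s)}
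\]
defines a map of $E$-modules $P_c\to P_{c(s+1)}$. Let $\psi$ be the sum of these maps, with signs chosen so that $\psi(x)=\tau(x,x_1,\dots,x_s)$ for classes $x$ of the same parity as $b$. Consider the terms of $\hat y'\psi$. Those with $i>0$ contain the factor $\langle x_{\sigma(1)},y\rangle=0$. Those with $i=0$ and $\sigma\ne1$ contain a factor $\langle x_{\sigma(j)},\lambda_j\rangle=0$. Hence $\hat y'\psi=\pm\hat y$ as maps of $E$-modules.

On the other hand $\psi(b)=0$, so $\psi f$ factors through $B/E$. By induction $\hat y'\psi f=0$, and the claim follows.

Now take $c=1$, and let $B$ be the $E$-linear dual of $K$. Maps $B\to P_1$ are the elements of $\tilde K^*(X)$. So a ghost pairs to zero with all of $\tilde K^*(X)$, and is therefore zero. The image of $M$ in $\tilde K^*(X)=\mathrm{Hom}_{K_*}(\tilde K_*(X),K_*)$ is thus a closed subspace with zero annihilator. It is the whole space.
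\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We showed in Section \ref{sec:split} that (i) implies (ii), and in Proposition \ref{kunneth} that (ii) implies (iii). Propositions \ref{onto} and \ref{flat} show that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
If $X$ is torsion-free, Theorem \ref{spectra} applies. Suppose instead that $X$ has $p$-torsion and that $\varepsilon$ is surjective. Let $U$ be the $p$-local Spanier--Whitehead dual of $X$, with a minimal cell structure. Write $H=H_*(U;\F_p)$, and let $L\subset H$ consist of the reductions of integral classes. By Proposition \ref{kunneth} and duality, every element of $\BP_*(U^{\wedge k})$ reduces into $L^{\otimes k}$.

Let $d$ be the least degree in which $H_*(U)$ has torsion. The $d$-skeleton $U_0$ is torsion-free, so $\BP_*(U_0)$ is free and $H_*(U_0;\F_p)\subset L$. Some $(d+1)$-cell has mod $p$ class $u\notin L$. Let $U_1$ be the union of $U_0$ with this cell, and let $b\in\BP_d(U_0)$ be the Hurewicz image of its attaching map. Let $x_1,\dots,x_s$ be the members of a basis of $\BP_*(U_0)$ whose degree has the parity of $d$. Then $\tau(b,x_1,\dots,x_s)=0$.

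Let $G\subset U^{\wedge(s+1)}$ be the union of the subcomplexes $U_0^{\wedge i}\wedge U_1\wedge U_0^{\wedge(s-i)}$. We have
\[
G/U_0^{\wedge(s+1)}=\bigvee_{i=0}^sU_0^{\wedge i}\wedge S^{d+1}\wedge U_0^{\wedge(s-i)}.
\]
On the $i$th summand, take the class obtained from $\tau(x_1,\dots,x_s)$ by inserting the generator of the sphere after the $i$th factor. With suitable signs, the sum of these classes has boundary $\tau(b,x_1,\dots,x_s)=0$. It therefore lifts to $\BP_*(G)$. The mod $p$ reduction of a lift maps to $\pm u\otimes\tau(\bar x_1,\dots,\bar x_s)$ in $(H/L)\otimes H^{\otimes s}$, where $\bar x_i$ is the reduction of $x_i$. This element is nonzero, so the reduction does not lie in $L^{\otimes(s+1)}$. This is a contradiction.
\end{proof}

\end{document}
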